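\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Optimal broadband teleportation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The teleportation of a broadband field with finite squeezing is optimized over all local operations and classical communication. In the scheme of van Loock, Braunstein, and Kimble [Phys.\ Rev.\ A {\bf 62}, 022309 (2000)], the fidelity at each frequency is fixed by the squeezing at that frequency. We first derive a bound on the coherent-state fidelity of any protocol, Gaussian or not. It shows that the standard unit-gain protocol is exactly optimal for a single mode and for a flat squeezing spectrum, even with symmetric losses. For a pure source with a general spectrum, we then determine all attainable fidelity spectra, for Gaussian alphabets of finite or infinite power. They depend on the source only through its entanglement rate $R$. For an unrestricted signal of bandwidth $B$, the least excess noise is at most $2e^{-R/B}$ vacuum units, whereas the standard protocol leaves a noise floor. Entanglement swapping need not cost any fidelity or bandwidth. We also find the exact exponent of the best fidelity for the entire field.
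\end{abstract}

\maketitle

\section{Introduction}

Quantum teleportation transfers an unknown state by means of shared entanglement and a classical message \cite{Benn}. For the quadratures of a light field \cite{Vaid}, perfect transfer would take an infinite amount of entanglement. A real source supplies a finite amount per second, spread unevenly over frequency. The question is then how well a given source can be made to perform.

Braunstein and Kimble gave the standard protocol for one mode \cite{BK}, which was realized by Furusawa {\it et al.} \cite{Furu}. Van Loock, Braunstein, and Kimble extended it to broadband fields \cite{vLBK}, and experiments have since reached terahertz bandwidths \cite{Suzuki}. If $|S_-(\Omega)|^2$ is the squeezing spectrum of the source, the excess noise and the coherent-state fidelity found in Ref.~\cite{vLBK} are
\begin{equation}\label{old}
V(\Omega)=2|S_-(\Omega)|^2,\qquad F(\Omega)=\frac{1}{1+|S_-(\Omega)|^2}.
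\end{equation}
These formulas describe one particular protocol. The optimum over all protocols is known when there is no entanglement \cite{BFK,HWPC}, and there are benchmarks for devices of limited Schmidt number \cite{Namiki}. With entanglement, the fidelity has been optimized over Gaussian operations and resources \cite{Mari,Liuzzo}, and over non-Gaussian resources within the standard protocol \cite{Lee}.

The closest results concern the entanglement needed for a given {\it variance}. Giedke {\it et al.} solved this problem for one pair of modes with balanced quadratures \cite{Giedke}. Adesso recently solved it for any number of pairs and unequal gains \cite{Adesso}. Gao and Adesso obtained the entanglement cost of all Gaussian channels \cite{GA1} and studied R\'enyi optimizers and the simulation of optical channels \cite{GA2}. A limit on the mean added noise of a teleporter follows directly from Ref.~\cite{Adesso}. A limit on its fidelity does not. A protocol with rare large errors can have a high fidelity and an arbitrarily large variance, and it need not be close to any Gaussian channel.

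The aim of this paper is to replace Eqs.~(\ref{old}) by the optimum over all protocols. We obtain three results.

1. A bound on the fidelity for any resource and any number of modes, Eq.~(\ref{oneshot}). It proves that Eqs.~(\ref{old}) give the best possible fidelity for one mode or a flat spectrum.

2. A necessary and sufficient condition for a fidelity spectrum to be attainable with a pure source, Eq.~(\ref{main}). For narrow signals, the optimum is exponentially better than Eqs.~(\ref{old}).

3. The exact exponent of the best fidelity for the entire field, Eq.~(\ref{exponent}).

Only the second result uses Ref.~\cite{Adesso}. Throughout, a {\it protocol} is any trace-preserving operation whose Kraus operators are products of an operator of Alice (the sender) and one of Bob (the receiver). This includes all local operations with two-way classical communication. Sums over Kraus operators may be integrals. Local operations are taken to be ideal, and logarithms are natural.

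\section{Teleportation of a single mode}

A verifier, Victor, draws a coherent state $|\alpha\rangle$ from a centered Gaussian distribution with mean photon number $N$. We label this alphabet by
\begin{equation}
\mu=\sqrt{N/(N+1)}.
\end{equation}
The value $\mu=1$ denotes the unrestricted alphabet, for which the average over $\alpha$ is replaced by the worst case. The two-mode squeezed vacuum and its entropy of entanglement are
\begin{equation}
|\Psi_\lambda\rangle=\sqrt{1-\lambda^2}\sum_n\lambda^n|n,n\rangle,\qquad
E(\lambda)=g\Big(\frac{\lambda^2}{1-\lambda^2}\Big),
\end{equation}
where $g(n)=(n+1)\ln(n+1)-n\ln n$. The quiet quadratures have normalized variance $|S_-|^2=(1-\lambda)/(1+\lambda)$.

\subsection{The Gaussian protocol}\label{gauss}

Let modes 1 and 2 be in the state $|\Psi_\lambda\rangle$. Alice's Bell detection measures $\hat u=\hat a_{\rm in}-\hat a_1^\dagger$, and a displacement with gain $\Gamma$ turns mode 2 into $\hat b=\hat a_2+\Gamma\hat u$. Averaged over $\alpha$, both $\hat b$ and the error mode $\hat b-\alpha$ are thermal, with
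\begin{align}
\langle\hat b^\dagger\hat b\rangle&=\frac{(\Gamma-\lambda)^2}{1-\lambda^2}+\Gamma^2N,\label{nb}\\
m\equiv\langle(\hat b-\alpha)^\dagger(\hat b-\alpha)\rangle&=\frac{(\Gamma-\lambda)^2}{1-\lambda^2}+(1-\Gamma)^2N.\label{err}
\end{align}
The fidelity is $1/(1+m)$, and the excess noise per quadrature is $V=2m$. Put $q=\mu\lambda$. The minimum of Eq.~(\ref{nb}) over the gain, reached at some $\Gamma_0$, is $q^2/(1-q^2)$. The minimum of Eq.~(\ref{err}), reached at some $\Gamma_1$, and the corresponding fidelity are
\begin{equation}\label{Fq}
m_\mu(q)=\frac{(\mu-q)^2}{1-q^2},\qquad
F_\mu(q)=\frac{1-q^2}{\Delta},\qquad \Delta\equiv1+\mu^2-2\mu q.
\end{equation}
For $\mu=1$ we take $\Gamma_0=0$ and $\Gamma_1=1$, and we recover Eqs.~(\ref{old}) in the form $F=(1+\lambda)/2$.

\subsection{A bound for all protocols}\label{bound}

We treat $M$ modes at once, all with the same $\mu$, since this requires little extra work. Let $F^{(M)}$ be the mean overlap of Bob's $M$-mode output with the $M$-mode input. We represent a bipartite vector $\sum_{mn}C_{mn}|n\rangle_A|m\rangle_B$ by the operator $C$, and write $\|C\|_p=(\Tr|C|^p)^{1/p}$. The resource is any pure state, with operator $c$ and Schmidt coefficients $c_i$.

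Suppose first that $\mu<1$. Let the input be one half of $|\Psi_\mu\rangle^{\otimes M}$, whose other half $A$ stays at Alice's station. Heterodyning $A$ with result $z^*$ prepares the input $|\mu z\rangle$ with the correct probability, and this measurement can be postponed to the end. The protocol leaves $A$ and Bob's output $B$ in an ensemble of unnormalized vectors $C_j=Y_jcZ_j$. Hence
\begin{equation}\label{Q}
F^{(M)}=\sum_jQ(C_j),\qquad Q(C)\equiv\int\frac{d^{2M}z}{\pi^M}\,|\langle\mu z|C|z\rangle|^2 .
\end{equation}

Trace preservation gives $\sum_j\|Y_jXZ_j\|_2^2\le\|X\|_2^2$ for every $X$. The same inequality holds for the trace norm: for $X$ of rank one the two norms coincide, and the triangle inequality extends it to all $X$. Riesz-Thorin interpolation for Schatten norms then yields a form of Vidal's monotonicity \cite{Vidal},
\begin{equation}\label{mono}
\sum_j\|C_j\|_p^2\le\|c\|_p^2,\qquad1\le p\le2 .
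\end{equation}

To bound $Q(C)$ we need an inequality for Husimi functions. For $X\ge0$ and $1<s\le r$,
\begin{equation}\label{husimi}
\Big(\int\frac{d^{2M}z}{\pi^M}\langle z|X|z\rangle^r\Big)^{1/r}\le\Lambda_{s,r}^M\|X\|_s,\qquad
\Lambda_{s,r}=\sup_{0\le x<1}\frac{(1-x^s)^{1/s}}{[r(1-x)]^{1/r}} .
\end{equation}
De Palma proved this for $M=1$ \cite{DePalma}. The expression under the supremum is the ratio of the two norms for $X=x^{\hat n}$. We include the short extension to all $M$ without claiming priority for it; related multimode results appear in Refs.~\cite{GA2,BM}.

Let $\tilde X=(\Tr'X^s)^{1/s}$, where $\Tr'$ traces out modes $2,\dots,M$. Take orthonormal vectors $|i\rangle$ of those modes and numbers $y_i>0$ with $\sum_iy_i^{s'}=1$, where $1/s+1/s'=1$. Since the power $1/s$ is operator concave and operator monotone,
\begin{equation}
\sum_iy_i\langle i|X|i\rangle\le\sum_iy_i^{s'}\big(y_i^{-s'}\langle i|X^s|i\rangle\big)^{1/s}\le\tilde X .
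\end{equation}
By duality, $\|\langle z_1|X|z_1\rangle\|_s\le\langle z_1|\tilde X|z_1\rangle$. We now apply Eq.~(\ref{husimi}) for $M-1$ modes to $\langle z_1|X|z_1\rangle$, and for one mode to $\tilde X$. As $\|\tilde X\|_s=\|X\|_s$, Eq.~(\ref{husimi}) follows by induction.

Next, choose any $q$ with $0<q<\mu$, and define $p$ and $\theta$ by
\begin{equation}\label{pdef}
q^{p-1}=\frac{\mu}{1+\mu^2-\mu q},\qquad q^{1-2\theta}=\mu .
\end{equation}
The right-hand side of the first equation is smaller than $\mu$. It is larger than $q$, because $(\mu-q)(1-\mu q)>0$. Therefore $0<\theta\le\frac12$ and $2-2\theta<p<2$. We introduce the exponents
\begin{equation}
s_1=\frac{p}{2\theta},\qquad s_2=\frac{p}{2-2\theta},\qquad
r_1=\frac{\Delta}{\mu(\mu-q)},\qquad r_2=\frac{\Delta}{1-\mu q},
\end{equation}
which satisfy $s_1,s_2>1$ and $1/r_1+1/r_2=1$.

Differentiation shows that the supremum in Eq.~(\ref{husimi}) is attained where $r=(x^{-s}-1)/(x^{-1}-1)$. This quotient decreases from $\infty$ to $s$ as $x$ goes from 0 to 1, so there is at most one solution, and if there is one then $r>s$. From $q^{-p}-1=\Delta/(\mu q)$ we find the solutions
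\begin{equation}\label{xs}
x_1=q^{2\theta}=q/\mu\ \ \text{for }(s_1,r_1),\qquad x_2=q^{2-2\theta}=\mu q\ \ \text{for }(s_2,r_2).
\end{equation}
The mixed Schwarz inequality \cite{Kato}, H\"older's inequality, and Eq.~(\ref{husimi}) now give
\begin{align}\label{chain}
Q(C)&\le\int\frac{d^{2M}z}{\pi^M}\,\langle\mu z||C^\dagger|^{2\theta}|\mu z\rangle\,\langle z||C|^{2-2\theta}|z\rangle\nonumber\\
&\le\big(\mu^{-2/r_1}\Lambda_{s_1,r_1}\Lambda_{s_2,r_2}\big)^M\|C\|_p^2\equiv\kappa^M\|C\|_p^2 .
\end{align}
For $C=q^{\hat n}$, each of the three steps is an equality. The first is tight because $q^{\theta\hat n}|\mu z\rangle$ and $q^{(1-\theta)\hat n}|z\rangle$ are parallel. The second is tight because the two factors, raised to the powers $r_1$ and $r_2$, both equal $e^{-\Delta|z|^2}$. The third is tight by Eq.~(\ref{xs}). Since $Q(q^{\hat n})=1/\Delta$ for one mode, this determines $\kappa$.

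Combining Eqs.~(\ref{Q}), (\ref{mono}), and (\ref{chain}), we find that {\it for every $0<q<\mu\le1$, every protocol obeys}
\begin{equation}\label{oneshot}
F^{(M)}\le\kappa^M\Big(\sum_ic_i^p\Big)^{2/p},\qquad\kappa=\frac{(1-q^p)^{2/p}}{1+\mu^2-2\mu q},
\end{equation}
{\it with $p$ from Eq.~(\ref{pdef}).} The case $\mu=1$ follows by letting $\mu\to1$ at fixed $q$. In this limit $p$ decreases, so the norm of $c$ stays below its limiting value. The bound thus holds for the limit of wide Gaussian alphabets, and hence also for the worst case. Let us look at two special resources.

{\bf No entanglement.} Taking $q\to0$ gives $F^{(M)}\le[(N+1)/(2N+1)]^M$, the classical benchmark of Ref.~\cite{HWPC}.

{\bf Equally squeezed pairs.} For the resource $|\Psi_\lambda\rangle^{\otimes M}$ we have $\|c\|_p^2=[(1-\lambda^2)/(1-\lambda^p)^{2/p}]^M$. With $\mu=1$ and $q=\lambda$,
\begin{equation}\label{BKopt}
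F^{(M)}\le\Big(\frac{1+\lambda}{2}\Big)^M ,
\end{equation}
which the standard protocol attains. Thus {\it for the unrestricted alphabet, the standard protocol is exactly optimal at every squeezing and for every number of equally squeezed modes.} No deterministic scheme based on photon subtraction, distillation, or collective measurements can improve on it.

\section{Broadband teleportation criteria}\label{criteria}

We describe the fields in a time window $T$ by the discrete modes $\Omega_k=2\pi k/T$, and let $T\to\infty$. The signal occupies a compact interval $W$ of length $2\pi B$, so it has $M=BT+O(1)$ modes. Victor draws the amplitudes $\alpha_k$ independently from the alphabets $\mu(\Omega_k)$. The function $\mu$ is either continuous with values in $(0,1)$ or identically 1.

A continuous field has no preferred modes, so Victor may test any wave packet. For a unit vector $f$, let $F_T(f)$ be the mean overlap of the output mode $\sum_kf_k^*\hat b_k$ with the coherent state of amplitude $\alpha_f=\sum_kf_k^*\alpha_k$. We call a continuous function $F:W\to[0,1]$ an {\it attainable fidelity spectrum} if there is a protocol for each $T$ such that, for every interval $I\subset W$,
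\begin{equation}\label{attain}
\liminf_{T\to\infty}\ \inf_{f\text{ supported in }I}F_T(f)\ge\min_{\Omega\in I}F(\Omega).
\end{equation}
The protocol of Ref.~\cite{vLBK} attains Eq.~(\ref{old}) in this sense. Victor's second, more demanding test is the fidelity $F^{(M)}$ of the entire field.

The first test will lead to the cost function
\begin{equation}
\cE_\mu(F)=E(q),\qquad\text{where }F_\mu(q)=F,\quad0\le q\le\mu .
\end{equation}
We set $\cE_\mu(F)=0$ below the classical value $1/(1+\mu^2)$. In particular, $\cE_1(F)=E(2F-1)$ for $F\ge\frac12$.

The function $\cE_\mu$ is nondecreasing and convex. To see this, note that $F_\mu(q)$ is increasing, and that it is concave because $4\mu^2F_\mu=2(1+\mu^2)-\Delta-(1-\mu^2)^2/\Delta$. Further, $E'(q)=4q\ln(1/q)/(1-q^2)^2$ is increasing, because $\ln(1/q)\ge(1-q^2)/(1+3q^2)$.

It follows that $e_\mu(x)\equiv\cE_\mu(1/(1+x))$ is convex for $x\ge0$. Its tangent at $x=m_\mu(q)$ is
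\begin{equation}\label{tangent}
E(q)+w\,[m_\mu(q)-x],\qquad w=\frac{2q\ln(1/q)}{(\mu-q)(1-\mu q)} .
\end{equation}
For $q=0$ we have $w=0$, and the tangent is the zero function.

\section{Broadband entanglement rate}\label{source}

A pure broadband source emits $\bigotimes_k|\Psi_{\lambda(\Omega_k)}\rangle$, where Alice's sideband $\Omega_k$ is paired with Bob's sideband $-\Omega_k$. We assume that $\lambda<1$ is continuous and decays as $O(\Omega^{-2})$. Its entanglement rate is
\begin{equation}
R=\int_{-\infty}^\infty\frac{d\Omega}{2\pi}\,E(\lambda(\Omega)).
\end{equation}
Such spectral integrals were proposed as a characteristic of entangled beams in Ref.~\cite{Deng}.

Under the distribution $c_i^2$, the variable $-\ln c_i^2$ is a sum of independent terms, with mean $TR+o(T)$ and variance $O(T)$. For any $\delta>0$, Chebyshev's inequality then gives two standard facts \cite{BBPS}. Up to a vanishing trace distance:

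(a) the source state has Schmidt rank at most $e^{T(R+\delta)}$;

(b) its Schmidt probabilities are at most $e^{-T(R-\delta)}$, so it can be converted into a maximally entangled state of dimension $\lfloor e^{T(R-\delta)}\rfloor$ \cite{Nielsen}.

Our example is the lossless nondegenerate optical parametric amplifier (NOPA) \cite{Ou,vLBK}, with damping rate $\gamma$, pump parameter $\epsilon<1$, and normalized frequency $\omega=2\Omega/\gamma$. Writing $\bar\epsilon=\sqrt{1+\epsilon^2}$, we have
\begin{equation}
\lambda=\frac{2\epsilon}{\omega^2+\bar\epsilon^2},\qquad
n\equiv\frac{\lambda^2}{1-\lambda^2}=\frac{\epsilon}{\omega^2+(1-\epsilon)^2}-\frac{\epsilon}{\omega^2+(1+\epsilon)^2}.
\end{equation}
We integrate $E=\ln(1+n)-2n\ln\lambda$ with the help of
\begin{equation}
\int d\omega\,\ln\frac{\omega^2+x^2}{\omega^2+y^2}=2\pi(x-y),\qquad
\int d\omega\,\frac{\ln(\omega^2+x^2)}{\omega^2+y^2}=\frac{2\pi}{y}\ln(x+y),
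\end{equation}
and obtain
\begin{equation}\label{RNOPA}
\frac R\gamma=\bar\epsilon-1+\frac{\epsilon}{1-\epsilon}\operatorname{artanh}\frac{1-\epsilon}{\bar\epsilon}-\frac{\epsilon}{1+\epsilon}\operatorname{artanh}\frac{\bar\epsilon}{1+\epsilon}.
\end{equation}
The rate stays finite at threshold, where it tends to $0.68\gamma$.

\section{Optimal teleportation of a broadband field}

The standard protocol uses each frequency of the source only for the same frequency of the signal. We now remove this restriction and show that {\it a fidelity spectrum $F(\Omega)$ is attainable if and only if}
\begin{equation}\label{main}
\int_W\frac{d\Omega}{2\pi}\,\cE_{\mu(\Omega)}\big(F(\Omega)\big)\le R .
\end{equation}

\subsection{A protocol that reaches the limit}\label{achieve}

The construction combines entanglement concentration with data compression, as in quantum rate-distortion coding \cite{WDHW}. Suppose Eq.~(\ref{main}) holds, and let $q(\Omega)$ be the continuous function with $E(q)=\cE_\mu(F)$. If $q\equiv0$, no entanglement is needed. Otherwise we multiply $q$ by a constant slightly below 1, so that $q<\mu$ and $\int_WE(q)\,d\Omega/2\pi<R$. The protocol has four steps.

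1. Alice and Bob concentrate the source into a maximally entangled state, using fact (b).

2. For each signal mode, Alice {\it locally} prepares $|\Psi_{q/\mu}\rangle$. She performs the Bell detection of Sec.~\ref{gauss}, displaces mode 2 with gain $\Gamma_0$, and sends the result $u$ to Bob.

3. She projects all the displaced modes onto their typical subspace \cite{Schum} and teleports that subspace exactly \cite{Benn}.

4. Bob displaces each mode by $(\Gamma_1-\Gamma_0)u$.

After step 2, the modes are on average independent and thermal, with photon numbers $q^2/(1-q^2)$. Their entropy is $T\int_WE(q)\,d\Omega/2\pi+o(T)$, so the typical subspace fits into the entanglement from step 1. The projection succeeds with probability tending to one. It therefore changes the joint state of these modes and the classical variables $\alpha,u$ by a vanishing trace distance \cite{Winter}.

Up to this error, Bob's error modes are independent and thermal with photon numbers $m_k=m_{\mu(\Omega_k)}(q(\Omega_k))$. Hence, uniformly in $f$,
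\begin{equation}
F_T(f)=\Big(1+\sum_k|f_k|^2m_k\Big)^{-1}+o(1).
\end{equation}
Letting the constant multiplying $q$ tend to 1 slowly enough with $T$ gives Eq.~(\ref{attain}).

For $\mu=1$ we have $\Gamma_0=0$, and the compressed modes do not depend on the input. The error estimate is then uniform over all inputs, including squeezed and entangled ones. The protocol approaches a unit-gain Gaussian channel with excess noise $V(\Omega)=2m_1(q(\Omega))$.

\subsection{No protocol exceeds the limit}\label{converse}

Now suppose that $F(\Omega)$ is attainable. Divide $W$ into finitely many intervals $I_j$, with lengths $2\pi B_j$ and $M_j$ modes. Let $F_j$ and $\mu_j$ be the minima of $F$ and $\mu$ on $I_j$. If $\mu\equiv1$, take any common value $\mu_j<1$ instead.

We may assume that the alphabet on $I_j$ is $\mu_j$. Indeed, Alice can widen this alphabet by random displacements which Bob later removes, and for $\mu\equiv1$ an average is at least the worst case. It suffices to prove
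\begin{equation}\label{goal}
\sum_jB_j\,\cE_{\mu_j}(F_j)\le R .
\end{equation}
Refining the partition then gives Eq.~(\ref{main}). For $\mu\equiv1$ we finally let $\mu_j\to1$ and use Fatou's lemma. By fact (a), we may also assume that the source has Schmidt rank $d\le e^{T(R+\delta)}$.

{\bf Random wave packets.} Consider $M_j\ge3$ modes with total number operator $\hat n$, and let $\hat n_f$ count the quanta in the wave packet $f$. For $0<\zeta\le1$, the uniform average over $f$ obeys
\begin{equation}\label{haar}
\overline{(1-\zeta)^{\hat n_f}}=(M_j-1)\int_0^1dy\,(1-y)^{M_j-2}(1-\zeta y)^{\hat n}\le\frac{M_j-1}{M_j-2+\zeta\hat n}.
\end{equation}
For the equality, Schur's lemma shows that the average is a function of $\hat n$. We evaluate it with all quanta in the first mode, where $\hat n_f$ is binomial with parameter $y=|f_1|^2$. The inequality follows from $1-x\le e^{-x}$.

{\bf Bounding the output energy.} Let $\Phi_j$ be the average over $f$ in $I_j$ of the projector onto $|\alpha_f\rangle$. Let $\hat N_j$ be the photon number of Bob's output in $I_j$, and $\hat n$ that of the error modes $\hat b_k-\alpha_k$. Then $\hat N_j\le2\hat n+2|\alpha|^2$. Equation~(\ref{haar}) with $\zeta=1$ and the operator monotonicity of the inverse give
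\begin{equation}
\Phi_j\le2M_j(1+|\alpha|^2)(1+\hat N_j)^{-1}.
\end{equation}
Let $\Pi_j$ project onto $\hat N_j\le M^3$. The mean of $\|\Phi_j^{1/2}(1-\Pi_j)\|^2$ over $\alpha$ is then $O(1/M)$. Bob may therefore measure $\Pi_j$ and reset the interval to vacuum if it fails. By the triangle inequality, this lowers the square root of the mean of $\Phi_j$ by only $O(M^{-1/2})$. From now on his output has $O(M^3)$ photons.

{\bf Fidelity as an observable.} We purify the alphabet as in Sec.~\ref{bound}. The final state of the reference modes $\hat a_k$ and the outputs $\hat b_k$ is a mixture of pure states of Schmidt rank at most $d$, with mean photon number $O(M^3)$. For $k$ in $I_j$, define
\begin{equation}
\hat L_k=\hat b_k-\mu_j\hat a_k^\dagger,\qquad[\hat L_k,\hat L_k^\dagger]=\zeta_j\equiv1-\mu_j^2,\qquad
\hat x_j=\frac1{M_j}\sum_{k\in I_j}\hat L_k^\dagger\hat L_k .
\end{equation}
The observables $\hat x_j$ commute. For one mode, the fidelity is the expectation value of
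\begin{equation}
\int\frac{d^2z}{\pi}\,|z^*\rangle\langle z^*|\otimes|\mu z\rangle\langle\mu z|=(1-\zeta)^{\hat L^\dagger\hat L/\zeta}.
\end{equation}
This identity holds because both sides have the expectation value $(1+\mu^2)^{-1}\exp[-|b-\mu a^*|^2/(1+\mu^2)]$ in every coherent state $|a,b\rangle$. It applies to each wave packet in $I_j$. Equation~(\ref{haar}), for the modes $\hat L_k/\sqrt{\zeta_j}$, then gives
\begin{equation}\label{Fx}
F_j\le\big\langle(1+\hat x_j)^{-1}\big\rangle+o(1).
\end{equation}

{\bf From mean values to probabilities.} Choose $0\le q_j<\mu_j$, with slopes $w_j$ from Eq.~(\ref{tangent}), and put
\begin{equation}
\hat H=\sum_jM_jw_j\hat x_j,\qquad H_0=\sum_jM_j\big[E(q_j)+w_jm_{\mu_j}(q_j)\big].
\end{equation}
Theorem 2 of Ref.~\cite{Adesso} states, in our notation, that every normalized pure state of finite energy has entropy of entanglement at least $H_0-\langle\hat H\rangle$. The case $q_j=0$ is included by continuity. Consequently, any finite-energy vector $\chi$ of Schmidt rank at most $d'$ satisfies
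\begin{equation}\label{rank}
\langle\chi|\hat H-H_0+\ln d'|\chi\rangle\ge0 .
\end{equation}
This controls only the mean of $\hat H$, while Eq.~(\ref{Fx}) depends on its distribution. We close the gap with a filter that favors small values of $\hat H$ and barely raises the Schmidt rank. Filters with this purpose are familiar from proofs of area laws \cite{ALV}.

The unitary $U(\xi)=\exp\sum_k(\xi_k\hat L_k^\dagger-\xi_k^*\hat L_k)$ is a product of local displacements. Fix $t>0$ and let $\tau=t/T$. For $k$ in $I_j$, draw independent centered complex Gaussians $\xi_k$ of variance $v_j=(2/\zeta_j)\tanh(\tau w_j\zeta_j/2)$. Normal ordering and the relation $U^\dagger\hat L_kU=\hat L_k+\zeta_j\xi_k$ give the averages
\begin{equation}
\overline U=\frac{e^{-\tau\hat H}}{\mathcal N},\qquad
\mathcal N=\prod_j\Big(1+\frac{\zeta_jv_j}{2}\Big)^{M_j},\qquad
\overline{U^\dagger\hat HU}=\hat H+\sum_jM_jw_j\zeta_j^2v_j .
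\end{equation}
Since $v_j=O(1/T)$, both $\mathcal N$ and the last sum stay bounded as $T\to\infty$.

Let $\psi$ be a member of the final ensemble. For $K=M^3$ independent samples $\xi^{(l)}$, the vector $\chi=\sum_{l=1}^KU(\xi^{(l)})\psi$ has Schmidt rank at most $Kd$. We insert it into Eq.~(\ref{rank}) and average over the samples and over $\psi$. With $\hat X=\hat H-H_0+\ln(Kd)$, the result is
\begin{equation}
K(K-1)\,\mathcal N^{-2}\big\langle\hat Xe^{-2\tau\hat H}\big\rangle+K\big[\langle\hat X\rangle+O(1)\big]\ge0 .
\end{equation}
The energy bound gives $\langle\hat X\rangle\le O(M^3)$, so $\langle\hat Xe^{-2\tau\hat H}\rangle\ge-O(1)$. The number $\tau(\hat X-\hat H)$ is bounded. For $\hat Y=\hat X/T$ we therefore have
\begin{equation}
\big\langle\hat Ye^{-2t\hat Y}\big\rangle\ge-O(1/T).
\end{equation}
The function $ye^{-2ty}$ never exceeds $1/(2et)$, and it is at most $-\delta$ for $y\le-\delta$. Hence
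\begin{equation}
\delta\,{\rm Prob}(Y\le-\delta)\le\frac1{2et}+O(1/T).
\end{equation}
Taking $T\to\infty$ and then $t\to\infty$ shows that this probability vanishes. With probability tending to one, the measured values $x_j$ thus obey
\begin{equation}\label{whp}
\sum_j\frac{M_j}{T}\Big\{E(q_j)+w_j\big[m_{\mu_j}(q_j)-x_j\big]\Big\}\le R+2\delta+o(1).
\end{equation}

{\bf Conclusion of the argument.} The terms in braces are the tangents (\ref{tangent}). Each $e_{\mu_j}$ is convex and continuous, and vanishes for $x\ge\mu_j^2$. It is therefore uniformly approximated by the maximum of finitely many tangents, including the zero function. A union bound over finitely many choices of the $q_j$ in Eq.~(\ref{whp}) gives
\begin{equation}
\sum_jB_j\,\cE_{\mu_j}\Big(\frac1{1+x_j}\Big)\le R+3\delta
\end{equation}
with probability tending to one. The left-hand side is bounded, so the inequality holds for its mean, up to $o(1)$. Jensen's inequality, Eq.~(\ref{Fx}), and $\delta\to0$ now give Eq.~(\ref{goal}). This completes the proof of Eq.~(\ref{main}).

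\subsection{Fidelity of the entire field}\label{entire}

Let $\mu$ be constant on $W$, and let $F^{(M)}_{\rm opt}$ be the supremum of $F^{(M)}$ over all protocols. If $R>BE(\mu)$, Alice can compress and teleport the whole signal, and $F^{(M)}_{\rm opt}\to1$. For $0<R<BE(\mu)$, which includes every entangled source when $\mu=1$, we show that Eq.~(\ref{oneshot}) gives the exact exponent.

With $p$ from Eq.~(\ref{pdef}), choose $q$ such that
\begin{equation}\label{match}
B\,E(q^{p/2})=R_p\equiv\int\frac{d\Omega}{2\pi}\,E\big(\lambda(\Omega)^{p/2}\big).
\end{equation}
A solution exists by continuity. As $q\to0$, the left-hand side vanishes and $R_p\to R_1>0$. As $q\to\mu$, we have $p\to2$, and the two sides tend to $BE(\mu)$ and $R$. Define $\nu=q^p/(1-q^p)=\mu q/\Delta$, so that $Bg(\nu)=R_p$ and $\nu<N$.

We first filter the source, in the manner of Ref.~\cite{Hayashi}. The distribution $c_i^p/\|c\|_p^p$ has entropy $TR_p+o(T)$. The argument of Sec.~\ref{source} shows that $d=e^{TR_p+o(T)}$ of its entries have size $e^{-TR_p+o(T)}$. A local filter that keeps and equalizes these coefficients produces a maximally entangled state of dimension $d$, with probability
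\begin{equation}\label{psucc}
d\,\min c_i^2=\|c\|_p^2\,e^{(1-2/p)TR_p+o(T)}.
\end{equation}

Let $P$ project the signal onto total photon number $n$. We can choose $n=M\nu+o(M)$ such that $\Tr P\le d$, and then $\Tr P=e^{TR_p+o(T)}$. The thermal state with $\nu$ photons per mode gives this subspace a probability $\pi_n=e^{-o(M)}$. For $\mu<1$, let $\sigma$ be the mean signal state, $D(\xi)$ the displacement operator, and $G(\xi)$ the Gaussian density of variance $N-\nu$ per mode. Displacing that thermal state according to $G$ produces $\sigma$. Hence the operators
\begin{equation}
K_\xi=\big[\pi_nG(\xi)/\Tr P\big]^{1/2}\,PD(\xi)^\dagger\sigma^{-1/2}
\end{equation}
satisfy $\int d^{2M}\xi\,K_\xi^\dagger K_\xi\le1$, and can be completed to a measurement.

Alice performs this measurement and teleports the range of $P$. Bob applies $D(\mu\xi)$. If either the filter or the measurement fails, he outputs vacuum. The operators in Eq.~(\ref{Q}) are $D(\mu\xi)K_\xi\sigma^{1/2}$, and $Q(D(\mu\xi)PD(\xi)^\dagger)=Q(P)$. Given a successful filter, the fidelity is therefore at least $\pi_nQ(P)/\Tr P$. For $\mu=1$ we use $K_\xi=PD(\xi)^\dagger/(\pi^M\Tr P)^{1/2}$, which gives $Q(P)/\Tr P$ for every input amplitude.

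A radial integration and Stirling's formula, with $2\nu+1=(1+\mu^2)/\Delta$, yield
\begin{equation}
Q(P)=\frac{\mu^{2n}(2n+M-1)!}{(M-1)!\,n!^2\,(1+\mu^2)^{2n+M}}
=\big(\Delta q^{2\nu}\big)^{-M}e^{o(M)}=\kappa^Me^{2TR_p/p+o(T)}.
\end{equation}
In the last step we used $g(\nu)=-\ln(1-q^p)-p\nu\ln q$. Multiplying $\pi_nQ(P)/\Tr P$ by Eq.~(\ref{psucc}) gives $\kappa^M\|c\|_p^2e^{o(T)}$, which matches Eq.~(\ref{oneshot}). Thus {\it the best fidelity for the entire field decays at the exact rate}
\begin{equation}\label{exponent}
\lim_{T\to\infty}\frac{\ln F^{(M)}_{\rm opt}}{T}=B\ln\frac{(1-q^p)^{2/p}}{1+\mu^2-2\mu q}+\int\frac{d\Omega}{2\pi}\ln\frac{1-\lambda(\Omega)^2}{[1-\lambda(\Omega)^p]^{2/p}},
\end{equation}
{\it with $q$ and $p$ fixed by Eqs.~(\ref{pdef}) and (\ref{match}).}

\subsection{Comparison with the standard protocol}

For the unrestricted alphabet, Eq.~(\ref{main}) says that the highest fidelity that can be guaranteed throughout the band is
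\begin{equation}\label{flat}
F_{\rm opt}=\frac{1+q}{2},\qquad E(q)=\frac RB .
\end{equation}
The corresponding excess noise is $V_{\rm opt}=2(1-q)/(1+q)$. The entropy $E(q)$ is at most the R\'enyi entropy of order $\frac12$, which is $\ln[(1+q)/(1-q)]$. Also, $g(n)=1+\ln n+o(1)$ for large $n$. Therefore
\begin{equation}\label{expo}
V_{\rm opt}\le2e^{-R/B},\qquad V_{\rm opt}\simeq\frac e2\,e^{-R/B}\quad\text{for }R\gg B .
\end{equation}
With a NOPA, the standard protocol adds the noise $2[(1-\epsilon)^2+\omega^2]/[(1+\epsilon)^2+\omega^2]$. Below threshold this has a floor, however narrow the signal is. Even at threshold, its value at the band edge falls only as $(B/\gamma)^2$. The optimum falls exponentially in $\gamma/B$ at any nonzero pump power.

For example, $\epsilon=0.6$ gives $R\approx0.355\gamma$, and a signal band $|\omega|\le\omega_{\max}$ has $B=\gamma\omega_{\max}/2\pi$. The standard protocol reaches $F\approx0.941$ at the band center. The fidelities guaranteed over the whole band, from Eqs.~(\ref{old}) and (\ref{flat}), are as follows.
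\begin{center}
\begin{tabular}{cccc}
\hline
$\omega_{\max}$ & $R/B$ & standard & optimal\\
\hline
1 & 2.23 & 0.754 & 0.932\\
0.5 & 4.46 & 0.873 & 0.992\\
0.25 & 8.92 & 0.922 & 0.9999\\
\hline
\end{tabular}
\end{center}

Finite alphabets allow a further gain. The Gaussian protocol with optimized gain reaches $F_\mu(\mu\lambda)$. Equation~(\ref{main}) allows $F_\mu(\min\{\lambda,\mu\})$ using only the entanglement inside $W$. Unit fidelity is attainable exactly when $R\ge\int_Wg(N(\Omega))\,d\Omega/2\pi$.

\subsection{Broadband entanglement swapping}

Let Alice and a third party, Claire, share a pure source of rate $R_{AC}$. Let Claire and Bob share another of rate $R_{CB}$. They can concentrate both sources and swap the maximally entangled states without loss \cite{Benn}. This supplies step 1 of Sec.~\ref{achieve} at the smaller of the two rates.

Conversely, if Claire joins Bob, any three-party protocol becomes a two-party protocol that uses only the first source. If she joins Alice, it uses only the second. Hence {\it Eq.~(\ref{main}) with $R=\min\{R_{AC},R_{CB}\}$ describes exactly the fidelity spectra attainable after swapping.}

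For two equal sources, the Gaussian swapping of Ref.~\cite{vLBK} lowers the fidelity from $(1+\lambda)/2$ to $(1+\lambda^2)/2$ and narrows its spectrum. Both losses are avoidable: every spectrum attainable with a direct link is also attainable through Claire.

\section{Cavity losses}

With a cavity escape efficiency $0<\beta<1$, and frequencies normalized to the total damping rate, the quiet and noisy variances of the NOPA are \cite{Ou}
\begin{equation}
V_\mp=1\mp\frac{4\epsilon\beta}{(1\pm\epsilon)^2+\omega^2},\qquad V_+V_-\ge1 .
\end{equation}
Put $\lambda=(1-V_-)/(1+V_-)$. Each pair of sidebands can be made from $|\Psi_\lambda\rangle$ by the random local displacements $\hat a_1\to\hat a_1+\xi$ and $\hat a_2\to\hat a_2+\xi^*$, with Gaussian $\xi$. These leave the quiet quadratures unchanged and raise the noisy variance from $1/V_-$ to $V_+$ \cite{Giedke}. Any protocol for the lossy source is therefore also a protocol for a pure source, and all our upper bounds hold with this $\lambda$.

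In particular, Eq.~(\ref{BKopt}) becomes $F^{(M)}\le(1+V_-)^{-M}$, which the standard protocol still attains. {\it Its exact optimality for one mode or a flat spectrum survives symmetric losses.}

For a general spectrum, Eq.~(\ref{main}) remains necessary. It is sufficient when $R$ is replaced by any rate $R_{\rm d}$ at which maximally entangled states can be distilled, since Sec.~\ref{achieve} uses the source in no other way. Such a positive rate exists for every $\beta>0$ and $\epsilon>0$. The pairs in a narrow interval can be made identical, while staying entangled, by adding displacement noise, and every entangled two-mode Gaussian state is distillable \cite{GDCZ}.

The standard protocol has an excess noise of at least $2(1-\beta)$ at any pump power. The protocol of Sec.~\ref{achieve} reaches $2e^{-R_{\rm d}/B}$ or less, so cavity loss imposes no noise floor. We have not closed the gap between $R_{\rm d}$ and $R$ for lossy sources.

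\section{Summary and conclusions}

We have determined the limits of coherent-state teleportation with a broadband squeezed source when all local operations and classical communication are allowed. For the unrestricted alphabet, and one mode or a flat spectrum, the standard protocol is exactly optimal, with or without symmetric losses. For a general pure source, the attainable fidelity spectra are those of Eq.~(\ref{main}), so the shape of the squeezing spectrum matters only through the entanglement rate. The least excess noise falls exponentially with the ratio of this rate to the signal bandwidth, and entanglement swapping preserves it. The fidelity of the entire field has the exponent (\ref{exponent}), which depends on a R\'enyi entropy rate of the source.

Equation~(\ref{oneshot}) holds for any number of modes and can serve as an experimental benchmark. A fidelity above it rules out the corresponding resource without any assumption of Gaussian states or operations.

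The broadband optima, in contrast, are approached with long time windows, quantum memories, and collective non-Gaussian operations. We have not determined how quickly they are approached as the delay $T$ grows. The exact single-mode optimum for a finite alphabet also remains open: for $\lambda<\mu$ it lies between $F_\mu(\mu\lambda)$ and $F_\mu(\lambda)$.

\end{document}
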